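\documentclass[letterpaper]{article}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eneg}{\mathbf{not}\,}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\tw}{\mathit{tw}}
\newcommand{\ttw}{\mathit{ttw}}
\newcommand{\pot}{\mathit{pot}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sig}[1]{\Sigma^P_{#1}}
\newcommand{\EP}{\mathbb{E}_\Pi}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{Structural Limits of Epistemic Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

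\begin{document}
\maketitle

\begin{abstract}
Hecher, Morak, and Woltran showed that epistemic logic programs (ELPs) of
bounded incidence treewidth can be evaluated in linear time. We extend this
theorem in two directions and determine where it ends. First, linear time
persists for bounded signed clique-width, with an optimal triple-exponential
dependence for world view existence and an optimal fourfold-exponential one for
formula evaluation. Second, if an ASP solver is available, only the torso
treewidth of the epistemic atoms has to be bounded, and then $\log_2 n+O(1)$
solver calls suffice. Finally, we classify world view existence on every
minor-closed class of incidence graphs with marked epistemic atoms. Unless the
polynomial hierarchy collapses, exactly four cases occur: a polynomial-time
algorithm needs no calls, needs a constant number of calls, needs about
$\log_2 n$ calls, or does not exist.
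\end{abstract}

\section{Introduction}

Epistemic logic programs (ELPs) \cite{Gelfond91} add to Answer Set Programming
(ASP) operators that inspect the collection of all answer sets. Their solutions
are called world views. Under the semantics of Shen and Eiter \cite{ShenE16},
world view existence is $\Sig3$-complete and formula evaluation is
$\Sig4$-complete. Many systems cope with this by repeatedly calling an ASP
solver, that is, a $\Sig2$ oracle.

The structural study of ELPs began with Hecher, Morak, and Woltran
\cite{HMW20}. Their main theorem solves both problems in time $f(k)\cdot|\Pi|$,
where $k$ is the treewidth of the incidence graph and $f$ comes from Courcelle's
theorem. For primal treewidth they gave a triple-exponential algorithm for world
view existence, which is optimal under the exponential time hypothesis (ETH)
\cite{FHP20}. They also proposed a procedure with $O(2^k\cdot|\Pi|)$ solver
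calls, where $k$ is now the treewidth of the \emph{epistemic primal graph}. Later
work has added nested dynamic programming for counting \cite{BHW21}, tight
primal-treewidth bounds for fragments \cite{FH23}, and bounds for non-ground
programs \cite{EFHW24}.

We ask how far beyond bounded treewidth the theorem reaches, and how many solver
calls a given structural restriction really requires. For minor-closed
restrictions we settle both questions.

\medskip\noindent\textbf{Contributions.} Let $\exp_i$ be the $i$-fold
exponential function and $n$ the input size.
\begin{itemize}
\item We replace the incidence graph by any network that represents it. At
treewidth $k$, world view existence takes time $\exp_3(O(k))\cdot n$, and formula
evaluation and counting take time $\exp_4(O(k))\cdot n$. This covers incidence
treewidth and also signed clique-width, hence dense programs. Both bounds are
optimal under ETH (Theorem~\ref{thm:dp}, Corollary~\ref{cor:cw},
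Proposition~\ref{prop:eth}).

\item We allow the decomposition to have arbitrarily complex parts without
epistemic atoms. The resulting parameter $k$, the torso treewidth, is at most the
treewidth of the incidence graph and at most that of the epistemic primal graph.
Both problems can be solved in time $\exp_2(O(k))\cdot\poly(n)$ with
$\log_2 n+2^{O(k)}$ calls (Corollary~\ref{cor:calls}). Single-exponential time is
impossible unless the polynomial hierarchy (PH) collapses. Under the same
assumption, the single-exponential procedure of \cite{HMW20} for the epistemic
primal graph cannot be correct in general (Theorem~\ref{thm:logwidth}).

\item Our main result is a complete classification (Theorem~\ref{thm:main}). On
every minor-closed class, world view existence is solvable in linear time, or is
$\Sig2$-hard and solvable with $O(1)$ calls, or is $\Theta^P_3$-complete, or is
$\Sig3$-complete. In the third case $\log_2 n+O(1)$ calls suffice, and the leading
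constant is optimal. Three families of planar graphs decide which case applies.
\end{itemize}

\section{Preliminaries}

\runin{Epistemic Logic Programs.} We use the semantics of \cite{HMW20}. An ELP
$\Pi$ consists of atoms and rules $a_1\vee\dots\vee a_l\leftarrow B$. Each element
of the body $B$ is a literal $\ell$ (an atom $a$ or its negation $\neg a$), or has
the form $\eneg\ell$ or $\neg\eneg\ell$. An atom can thus occur in a rule in seven
ways, which we call \emph{signs}. The size $|\Pi|$ counts atoms, rules, and
occurrences. An atom is \emph{epistemic} if it occurs under $\eneg$, and $E$
denotes the set of these atoms.

For a consistent set $I$ of literals, the reduct $\Pi^I$ replaces $\eneg\ell$ by
$\neg\ell$ if $\ell\in I$ and by $\top$ otherwise. So $\eneg\ell$ becomes false in
a set $M$ of atoms iff $\ell\in I$ and $M\models\ell$. Call an occurrence of $a$
\emph{satisfying} for $(I,M,N)$ if
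\begin{itemize}
\item it is in the head and $a\in N$, or
\item it is the body element $a$ and $a\notin N$, or
\item it is any other body element, and that element becomes false in $M$.
\end{itemize}
Write $N\models_{I,M}\Pi$ if every rule has a satisfying occurrence. The set
$\AS(\Pi^I)$ of \emph{answer sets} consists of all $M$ such that
$M\models_{I,M}\Pi$ and no $N\subsetneq M$ has $N\models_{I,M}\Pi$. Adding a
constraint (a rule with empty head) only deletes the answer sets that violate it.

The set $I$ is a \emph{candidate world view (CWV)} if $\AS(\Pi^I)\neq\emptyset$
and $I$ is the set of literals true in all these answer sets. A \emph{world view
(WV)} is an inclusion-minimal CWV. A \emph{guess} is a consistent set $g$ of
literals over $E$; it \emph{decides} an atom if it contains a literal over it. Let
$I_g$ be the set of literals true in all members of $\AS(\Pi^g)$. We call $g$
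\emph{valid} if $\AS(\Pi^g)\ne\emptyset$ and the restriction of $I_g$ to $E$ is
$g$. Then $g\mapsto I_g$ is a bijection from valid guesses to CWVs.

\emph{WV existence} asks whether $\Pi$ has a WV or, equivalently, a CWV.
\emph{Formula evaluation} has as input $\Pi$, a set $L$ of literals, and a literal
$q$. It asks for a CWV $I$ with $q\in I$ such that no CWV $J$ has
$J\cap L\subsetneq I\cap L$. Taking all literals for $L$ gives the WVs of
\cite{HMW20}; taking those that occur under $\eneg$ gives the WVs of
\cite{ShenE16}. A compound formula is handled by adding rules that define a fresh
atom, kept outside $L$, for each subformula. These rules count towards the width.
They have to: on a program of independent rules $a\vee\bar a\leftarrow$,
evaluating an unrestricted formula is already coNP-hard.

\runin{Solver Calls.} A \emph{call} asks whether a program without $\eneg$ has an
answer set. This problem is $\Sig2$-complete \cite{EG95}, so a call can answer any
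$\Sig2$ question. The class $\Theta^P_3$ contains the problems solvable in
polynomial time with $O(\log n)$ calls. We write $O(k)$ for $O(k+1)$ and use unit
cost arithmetic when counting.

\runin{Marked Graphs and Torso Treewidth.} A \emph{marked graph} is a graph with a
set of marked vertices. The \emph{incidence graph} $G_\Pi$ joins each rule to its
atoms, and we mark the epistemic atoms. The \emph{epistemic primal graph} $\EP$ of
\cite{HMW20} has vertex set $E$; two atoms are adjacent if $G_\Pi$ joins them by a
path without marked inner vertices.

A \emph{block decomposition} of a marked graph is a rooted tree $T$ with a
\emph{bag} $\chi(t)$ and a \emph{block} $\beta(t)$, disjoint from the bag, at each
node. The sets $\chi(t)\cup\beta(t)$ must form a tree decomposition. Blocks are
empty except at leaves, and a vertex of a block is unmarked and appears at no
other node. The \emph{width} is $\max_t|\chi(t)|-1$, and the least width is the
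\emph{torso treewidth} $\ttw$. This is the $K$-free treewidth of \cite{JS24} and
the parameter $\tw(G,S)$ of \cite{HLMR24}. We may assume that every inner node has
two children.

A marked graph $H$ is a \emph{minor} of $G$ if $G$ has disjoint connected
\emph{branch sets}, one for each vertex of $H$, such that adjacent vertices have
adjacent branch sets and marked vertices have branch sets with a marked vertex.
We need three classes $\calH_0\subseteq\calH_1\subseteq\calH_2$:
\begin{itemize}
\item $\calH_0$: planar graphs without marked vertices;
\item $\calH_1$: planar graphs with at most one marked vertex in each component;
\item $\calH_2$: graphs with a plane drawing that has all marked vertices on the
outer face.
\end{itemize}

\begin{theorem}[Known results]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] For each $H\in\calH_0$, the graphs without minor $H$ have bounded
treewidth \cite{RS86}.
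\item[(b)] For each $H\in\calH_2$, the marked graphs without minor $H$ have
bounded torso treewidth (\cite{HLMR24}, building on \cite{MSW17}).
\item[(c)] At treewidth $k$, an optimal tree decomposition can be found in time
$2^{O(k^3)}\cdot n$ \cite{Bod96}. At torso treewidth $k$, a block decomposition of
width $O(k)$ can be found in time $2^{O(k)}\cdot\poly(n)$ \cite{JS24}.
\end{enumerate}
\end{theorem}

\section{A Local Encoding for ELPs}

A rule is satisfied as soon as one of its occurrences is satisfying. Rules can
therefore share parts of this disjunction, as in the DAG compressions of
\cite{BMT24}.

\begin{definition}
A \emph{network} for $\Pi$ is a directed acyclic multigraph whose vertices are the
atoms, the rules, and any number of \emph{gates}. No arc enters an atom or leaves
a rule, and each arc leaving an atom carries a sign. An atom $a$ occurs in $r$
with sign $\sigma$ iff there is a directed path from $a$ to $r$ whose first arc
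has sign $\sigma$.
\end{definition}

We assume that only arcs with different signs are parallel. Decompositions of a
network refer to its underlying graph, with $E$ marked. The incidence graph, with
one arc per occurrence, is a network without gates.

Signed clique-width was used for ASP in \cite{BOW16}. A \emph{signed
$k$-expression} builds $\Pi$ from single atoms and rules with labels in
$\{1,\dots,k\}$. Its operations are disjoint union, relabeling $i$ to $j$, and
inserting all atoms of label $i$ with a sign $\sigma$ into all rules of label $j$.

\begin{lemma}\label{lem:cw}
A signed $k$-expression of length $n$ can be turned, in time $\poly(k)\cdot n$,
into a network with a tree decomposition of width less than $24k$.
\end{lemma}
\begin{proof}
For each node $t$ of the parse tree, label $i$, and sign $\sigma$, create gates
$u_{t,i,\sigma}$ and $d_{t,i}$. If $t$ creates an atom of label $i$, add an arc of
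sign $\sigma$ from it to $u_{t,i,\sigma}$, for every $\sigma$. If $t$ creates a
rule of label $i$, add an arc from $d_{t,i}$ to it. For a child $t'$ of $t$, add
the arcs $u_{t',i,\sigma}\to u_{t,f(i),\sigma}$ and $d_{t,f(i)}\to d_{t',i}$, where
$f$ is the relabeling done at $t$ (the identity if there is none). At an insertion
node, add $u_{t,i,\sigma}\to d_{t,j}$ for its $i,j,\sigma$.

Now $u_{t,i,\sigma}$ is reached exactly from the atoms that have label $i$ at $t$,
through first arcs of sign $\sigma$, and $d_{t,j}$ reaches exactly the rules that
have label $j$ at $t$. So this is a network for $\Pi$. The bag of $t$ consists of
the gates of $t$ and its children, together with the created vertex if $t$ is a
leaf.
\end{proof}

Fix a network with a block decomposition $(T,\chi,\beta)$ of width $k$, and let
$n$ be the size of the whole input. We describe the answer sets by formulas that
are local to the nodes of $T$.

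\begin{lemma}\label{lem:enc}
In time $\poly(k)\cdot n$ one can compute disjoint sets $Y,Z$ of Boolean
variables, each variable placed at a connected set of nodes, and formulas
$\Phi_t,\Psi_t$ over the variables placed at $t$, with the following properties.
\begin{enumerate}
\item The variables at $t$ are a set $B_t$ of size $O(k)$ and, if
$\beta(t)\ne\emptyset$, further variables placed only at $t$. Each atom $a$ has a
variable $y_a\in Y$, which is in $B_t$ if $a\in\chi(t)$ and is placed at $t$ if
$a\in\beta(t)$.
\item $\Phi_t$ uses only variables from $Y$. Both formulas depend on a guess $g$,
but only through its restriction to $\chi(t)$.
\item Let $\Sol(g)$ be the set of assignments $y$ of $Y$ that satisfy
$\bigwedge_t\Phi_t$ and for which no assignment $z$ of $Z$ satisfies
$\bigwedge_t\Psi_t(y,z)$. The projection of $\Sol(g)$ to the variables $y_a$ is
$\AS(\Pi^g)$.
\end{enumerate}
\end{lemma}
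\begin{proof}
Say that $t$ \emph{contains} the vertices of $\chi(t)\cup\beta(t)$. Assign each arc
to a node that contains both ends. For an atom $a$, place $y_a\in Y$ and
$z_a\in Z$ at all nodes containing $a$. They describe sets $M$ and $N$. For a gate
or rule $v$, place $o_v\in Z$ at all nodes containing $v$. For each such node $t$,
place $o_{v,t}\in Z$ at $t$, and also at the parent of $t$ if that contains $v$.
Finally place $c_t\in Z$ at $t$ and its parent.

An arc leaving a gate $v$ has value $o_v$. An arc of sign $\sigma$ leaving an atom
$a$ has value true iff an occurrence of $a$ with that sign is satisfying for
$(g,M,N)$. This depends only on $y_a$, $z_a$, and the literals over $a$ in $g$.
The formula $\Psi_t$ states the following, for the vertices that $t$ contains.
\begin{itemize}
\item $o_{v,t}$ is the disjunction of the values of the arcs into $v$ assigned to
$t$ and of the $o_{v,t'}$ for the children $t'$ containing $v$.
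\item $o_v=o_{v,t}$ if $t$ is the topmost node containing $v$, and $o_v$ is true if
$v$ is a rule.
\item $z_a\to y_a$. Moreover, $c_t$ is the disjunction of all $y_a\wedge\neg z_a$
and of the $c_{t'}$ for the children $t'$, and $c_t$ is true if $t$ is the root.
\end{itemize}
The network is acyclic, so the equations determine all $o$-variables, and they
make $o_r$ true iff rule $r$ has a satisfying occurrence. Hence $M,N$ extend to a
model of all $\Psi_t$ iff $N\subsetneq M$ and $N\models_{g,M}\Pi$.

Let $\Phi_t$ consist of the first two items, with $y_a$ in place of $z_a$ and with
fresh copies in $Y$ of the $o$-variables. These formulas express
$M\models_{g,M}\Pi$. Let $B_t$ consist of the variables at $t$ that do not belong
to a vertex of $\beta(t)$. Property~2 holds because blocks contain no epistemic
atom.
\end{proof}

\section{A Dynamic Programming Algorithm}

Fix a guess $g$. A \emph{partial solution} at $t$ is an assignment $y$ of the
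$Y$-variables in the subtree of $t$ that satisfies all formulas $\Phi$ of that
subtree. Its \emph{type} is the pair $(\mu,C)$ defined as follows. The assignment
$\mu$ is the restriction of $y$ to $B_t$. The set $C$ contains the restrictions to
$B_t$ of all assignments $z$ of the $Z$-variables in the subtree for which $(y,z)$
satisfies all its formulas $\Psi$. These are the witnesses and counterwitnesses of
\cite{JPW09,HMW20}. There are at most $s=\exp_2(O(k))$ types at each node.

Let $t$ have children $t_1,t_2$, and let $\tau_i=(\mu_i,C_i)$ and $\tau=(\mu,C)$
be types at these nodes. We write $(\tau_1,\tau_2)\to\tau$ if
\begin{itemize}
\item $\mu$ satisfies $\Phi_t$ and agrees with $\mu_1$ and $\mu_2$ on common
variables, and
\item $C$ is the set of assignments of $Z\cap B_t$ that satisfy $\Psi_t$ together
with $\mu$ and agree with some member of $C_1$ and some member of $C_2$.
\end{itemize}
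This relation depends only on the restriction of $g$ to $\chi(t)$. Let $R_t$ be
the set of types of all partial solutions at $t$. Let $U_t\subseteq R_t$ be the set
of types of those that extend to a member of $\Sol(g)$.

\begin{lemma}\label{lem:rec}
At the root, $U_t=\{(\mu,C)\in R_t\mid C=\emptyset\}$. At every inner node,
\begin{align*}
R_t&=\{\tau\mid(\tau_1,\tau_2)\to\tau\text{ for some }\tau_1\in R_{t_1},\
\tau_2\in R_{t_2}\},\\
U_{t_1}&=\{\tau_1\in R_{t_1}\mid(\tau_1,\tau_2)\to\tau\text{ for some }
\tau_2\in R_{t_2},\ \tau\in U_t\},
\end{align*}
and symmetrically for $U_{t_2}$. Moreover, every partial solution at $t$ whose
type is in $U_t$ extends to a member of $\Sol(g)$.
\end{lemma}
\begin{proof}
A variable placed both inside and outside the subtree of $t_i$ lies in
$B_{t_i}\cap B_t$. So assignments for the two subtrees and for $B_t$ can be glued
iff they agree on these sets. Apply this first to $y$ and then to $z$. It follows
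that a partial solution of type $\tau$ restricts to partial solutions with types
$(\tau_1,\tau_2)\to\tau$. Conversely, if $(\tau_1,\tau_2)\to\tau$, then any two
partial solutions of types $\tau_1,\tau_2$ extend to one of type $\tau$. This gives
the equation for $R_t$ and the inclusion $\subseteq$ for $U_{t_1}$. The equation
at the root is the definition of $\Sol(g)$.

Take $y\in\Sol(g)$ and replace its restriction at $t$ by another partial solution
of the same type. By induction along the path to the root, the types at all
ancestors stay the same, so the result is in $\Sol(g)$. This proves the last
claim, and with it the inclusion $\supseteq$ for $U_{t_1}$.
\end{proof}

The \emph{row} of $g$ at $t$ is $(\gamma_t,R_t,U_t)$, where $\gamma_t$ is the
restriction of $g$ to $\chi(t)$. There are at most
$S=3^{k+1}4^s=\exp_3(O(k))$ possible rows. For $a\in\chi(t)$, a literal over $a$
belongs to $I_g$ iff it holds in $\mu$ for all $(\mu,C)\in U_t$. Thus the row
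determines $I_g$ on $\chi(t)$.

Call a labeling of $T$ by possible rows \emph{admissible} if
\begin{enumerate}
\item adjacent nodes agree in their first components on common atoms;
\item at each leaf, $R_t$ is the set of types of partial solutions under
$\gamma_t$, and the equations of Lemma~\ref{lem:rec} hold throughout;
\item $U_t\neq\emptyset$ at the root, and at each node the literals over
$E\cap\chi(t)$ that are read off from $U_t$ are exactly those of $\gamma_t$.
\end{enumerate}
By the first condition, the $\gamma_t$ define a guess. By the second, this guess
determines the sets $R_t$ bottom-up and the sets $U_t$ top-down. The third says
that it is valid. Hence admissible labelings correspond bijectively to CWVs. Each
condition involves only a node and its children.

\begin{theorem}\label{thm:dp}
Given a network for $\Pi$ with a tree decomposition of width $k$, one can decide
WV existence and count the CWVs in time $\exp_3(O(k))\cdot n$. One can solve
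formula evaluation and count its solutions in time $\exp_4(O(k))\cdot n$.
\end{theorem}
\begin{proof}
There are no blocks, so the conditions at leaves can be checked by enumeration.
For each node and row, count the admissible labelings of the subtree that have
this row on top. This takes time $S^{O(1)}$ per node and proves the first claim.

For the second, assign each atom to one node whose bag contains it. For an
admissible labeling $\lambda$ of the subtree of $t$, let $K(\lambda)$ be the set of
literals of $L$ that are read off at the nodes of this subtree to which their
atoms are assigned. The \emph{record} of $\lambda$ is its top row $\rho$ together
with a set $D$ of pairs. We put $(\rho',\delta)$ into $D$ iff some admissible
labeling $\lambda'$ of the subtree has top row $\rho'$ and
$K(\lambda')\subseteq K(\lambda)$, where $\delta\in\{0,1\}$ tells whether the
inclusion is proper.

The set $D$ is determined by $\rho$ and the sets $D_1,D_2$ of the children.
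Indeed, $(\rho',\delta)\in D$ iff there are $(\rho_i',\delta_i)\in D_i$ such that
$\rho',\rho_1',\rho_2'$ satisfy the conditions at $t$, the inclusion holds for the
atoms assigned to $t$, and $\delta$ tells whether it is proper there or some
$\delta_i$ is $1$. There are at most $S\cdot4^S=\exp_4(O(k))$ records. We count
bottom-up the labelings $\lambda$ with each record, discarding those that do not
yield $q$ at the node of its atom. The solutions are the labelings whose root
record contains no pair $(\rho',1)$.
\end{proof}

Theorem~\ref{thm:known}(c) and Lemma~\ref{lem:cw} now give the following.

\begin{corollary}\label{cor:cw}
The bounds of Theorem~\ref{thm:dp} hold if $\tw(G_\Pi)\le k$, and also if $\Pi$ is
given by a signed $k$-expression.
\end{corollary}

For clique-width, linear time with an unspecified function of $k$ also follows
from the MSO encoding of \cite{HMW20} and the theorem of \cite{CMR00}. The
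corollary shows that the more general parameter does not make the tower higher.

\section{Bounding Calls to ASP Solvers}

We now admit blocks. Call a literal \emph{relevant} if it is in $L\cup\{q\}$; for
WV existence, no literal is relevant. Let $b$ be the number of nonempty blocks
plus the number of relevant literals over atoms in blocks. The proof below uses
the census technique of Hemachandra \cite{Hem89}.

\begin{theorem}\label{thm:calls}
Given a network for $\Pi$ with a block decomposition of width $k$, WV existence
and formula evaluation can be decided in time $\exp_2(O(k))\cdot\poly(n)$ with at
most $\log_2(b+1)+2^{O(k)}$ calls.
\end{theorem}
\begin{proof}
An \emph{entry} is a tuple $(t,\gamma,\tau,\ell)$. Here $t$ is a leaf with a
nonempty block, $\gamma$ is a guess restricted to $\chi(t)$, $\tau$ is a type at
$t$, and $\ell$ is $\bot$ or a relevant literal over an atom of $\beta(t)$. The
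entry is \emph{true} if, under $\gamma$, some partial solution at $t$ of type
$\tau$ makes $\ell$ false. The number of entries is $m\le b\cdot\exp_2(O(k))$.

Truth of an entry with $\tau=(\mu,C)$ is a $\Sig2$ statement. We guess the partial
solution $y$ and, for each member of $C$, an extension $z$ satisfying
$\Psi_t(y,z)$. We then verify that every $z$ satisfying $\Psi_t(y,z)$ restricts to
a member of $C$. Hence ``at least $j$ entries are true'' is also a $\Sig2$
statement. Binary search finds the number $c$ of true entries with
$\lceil\log_2(m+1)\rceil$ calls.

Suppose that the set of true entries is known. For a given guess $g$, we can then
compute all $R_t$ and $U_t$ by Lemma~\ref{lem:rec}, in time polynomial in $ns$.
This tells us whether $g$ is valid, and determines $I_g$ on all bags. By the last
claim of that lemma, a relevant literal $\ell$ over $\beta(t)$ is in $I_g$ iff no
entry $(t,\gamma_t,\tau,\ell)$ with $\tau\in U_t$ is true.

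One more call asks whether there are $c$ distinct true entries and a guess $g$
such that, when exactly these entries are treated as true, $g$ is valid. For
formula evaluation we also require that $q\in I_g$ and that no valid guess $g'$
has $I_{g'}\cap L\subsetneq I_g\cap L$. In both cases this is a $\Sig2$ statement
of size $\exp_2(O(k))\cdot\poly(n)$. The only set of $c$ true entries is the set
of all true entries, so the answer is correct.
\end{proof}

\begin{corollary}\label{cor:calls}
Let $k=\ttw(G_\Pi)$. Then $k\le\min\{\tw(G_\Pi),\tw(\EP)\}$, and both problems can
be decided in time $\exp_2(O(k))\cdot\poly(|\Pi|)$ with $\log_2|\Pi|+2^{O(k)}$
calls.
\end{corollary}
\begin{proof}
A tree decomposition is a block decomposition with empty blocks. Next, take a tree
decomposition of $\EP$. The neighbors of each component of $G_\Pi-E$ form a clique
of $\EP$ and hence lie in a common bag. Attach there a leaf with the same bag and
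with the component as its block. This proves the inequality. The algorithm
combines Theorem~\ref{thm:known}(c) with Theorem~\ref{thm:calls}, where
$b=O(|\Pi|)$.
\end{proof}

\begin{example}
Consider a variant of Gelfond's scholarship program \cite{Gelfond91} with a rule
\[
\mathit{interview}_i\leftarrow\mathit{open},\ \eneg\mathit{eligible}_i,\
\eneg\mathit{ineligible}_i
\]
for each student $i$. Let $\mathit{eligible}_i$ and $\mathit{ineligible}_i$ be
defined by an arbitrary program without $\eneg$ that is private to student $i$.
Then $\tw(G_\Pi)$ can be arbitrarily large, and the shared atom $\mathit{open}$
makes $\EP$ a complete graph. The bags
$\{\mathit{open},\mathit{eligible}_i,\mathit{ineligible}_i\}$ show that
$\ttw(G_\Pi)\le2$.
\end{example}

\section{Lower Bounds}

All our reductions use one construction. Let $P$ be a set of atoms, let
$E\subseteq P$, and give each $e\in E$ its own \emph{shadow}
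$s_e\in P\setminus E$. We identify subsets $\alpha\subseteq P$ with assignments.
We say that $\alpha$ \emph{fits} a guess $g$ if, for every $e\in E$,
\[
\alpha(s_e)=\alpha(e)\iff\text{the literal over $e$ that is true in $\alpha$
belongs to $g$.}
\]
An ELP with epistemic atoms $E$ \emph{realizes} a set $\calS$ of assignments if,
for some set $V$ of further atoms and all guesses $g$,
\[
\AS(\Pi^g)=\{M_\alpha\mid\alpha\in\calS\text{ fits }g\},\qquad\text{where }
M_\alpha=\alpha\cup\{\bar p\mid p\in P\setminus\alpha\}\cup V.
\]
If $g$ is valid, every $\alpha\in\calS$ that fits $g$ satisfies $g$. For such $g$
and $\alpha$ we therefore have
\begin{equation}\label{eq:shadow}
\alpha(s_e)=\alpha(e)\iff g\text{ decides }e.
\end{equation}

A CNF $F$ over $P\cup V$ is \emph{pointed} if every clause has a positive literal
over $V$. Let $\Pi(F)$ contain $p\vee\bar p\leftarrow$ for $p\in P$ and
$\leftarrow\neg v$ for $v\in V$. For each clause it contains a rule whose head
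consists of the positive literals over $V$ and whose body consists of the
complements of the other literals. For each $e\in E$ it contains the four
constraints
\begin{equation}\label{eq:rules}
\leftarrow\neg s_e,\neg\eneg e;\qquad
\leftarrow s_e,\neg\eneg\neg e;\qquad
\leftarrow e,s_e,\eneg e;\qquad
\leftarrow\neg e,\neg s_e,\eneg\neg e.
\end{equation}
For any CNF $\theta$ over $P\cup V$ and a fresh variable $w$, let $\theta^w$
consist of the clauses $C\vee w$ for $C\in\theta$ and $\neg w\vee v$ for $v\in V$.
It is pointed with respect to $V\cup\{w\}$. This is the saturation technique of
\cite{EG95}.

\begin{lemma}\label{lem:sat}
If $F$ is pointed, then $\Pi(F)$ realizes the set of all $\alpha$ for which the
all-true assignment is the only model of $F[\alpha]$. In particular,
$\Pi(\theta^w)$ realizes $\{\alpha\mid\theta[\alpha]\text{ is unsatisfiable}\}$.
\end{lemma}
\begin{proof}
First omit \eqref{eq:rules}. Every model contains $V$. A model that contains both
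$p$ and $\bar p$ is not an answer set, as $\bar p$ can be dropped. So all answer
sets have the form $M_\alpha$, and each $M_\alpha$ is a model because $F$ is
pointed. A set $N\subseteq M_\alpha$ satisfies the reduct iff it agrees with
$M_\alpha$ outside $V$ and $N\cap V$ satisfies $F[\alpha]$. This identifies the
answer sets.

If $e$ is true, only the first and third constraint in \eqref{eq:rules} can be
violated, and together they say that $s_e$ is true iff $e\in g$. If $e$ is false,
the other two say that $s_e$ is false iff $\neg e\in g$. So they keep exactly the
$\alpha$ that fit $g$.

Finally, the models of $\theta^w[\alpha]$ are the all-true assignment and the
models of $\theta[\alpha]$ extended by $w=0$.
\end{proof}

Next we make the program planar. We use the \emph{crossover} of
\cite{Lic82,HMRS98}. This is a fixed CNF whose incidence graph is drawn in a disc,
with variables $a,b,a',b'$ on the boundary in this cyclic order. Each assignment
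of $a,b$ extends to exactly one model, and this model has $a'=a$ and $b'=b$.

\begin{lemma}\label{lem:planar}
Given a CNF $\theta$, one can compute in polynomial time an ELP $\Pi$ with
$G_\Pi\in\calH_2$ that realizes
$\{\alpha\mid\theta[\alpha]\text{ is unsatisfiable}\}$.
\end{lemma}
\begin{proof}
Replace each $p\in P$ in $\theta$ by a new variable $p'\in V$, and add the clauses
$p\vee\neg p'$ and $\neg p\vee p'$. Let $F=\theta^w$ for the resulting formula.
Each $p\in P$ occurs in exactly two clauses of $F$.

Put all clauses and all variables outside $P$ on a circle, in general position.
Make the two clauses of each $p$ consecutive, and put those of $e$ next to those
of $s_e$. Draw each $p$ outside the circle, next to its clauses, and draw all
other edges as chords. Replace every crossing by a crossover. Along an edge from a
variable $v$ to a clause, identify the first terminal with $v$, identify facing
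terminals of consecutive crossovers, and use the last terminal in the clause
instead of $v$. The drawing is now plane, and $P$ lies on the outer face.

For every $\alpha$, each model of $F[\alpha]$ extends uniquely to the new
variables, and all models of the new formula arise in this way. The extension of
the all-true assignment does not depend on $\alpha$, because no crossover contains
a variable of $P$. Replace each new variable that is false in this extension by
its negation, and call the result $F'$. Terminals are true in the extension and
are not affected, so the old clauses keep a positive literal outside $P$. The
crossover clauses have one because the all-true assignment satisfies them. Hence
$F'$ is pointed, and the all-true assignment is the only model of $F'[\alpha]$ iff
$\theta[\alpha]$ is unsatisfiable.

Let $\Pi=\Pi(F')$ and apply Lemma~\ref{lem:sat}. The graph $G_\Pi$ arises from our
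drawing by adding pendant paths and, for each $e\in E$, four paths of length two
from $e$ to $s_e$. As $e$ and $s_e$ are drawn next to each other, these paths can
be added so that all of $E$ stays on the outer face.
\end{proof}

By the usual translation of circuits into CNF, the lemma applies to every set
$\calS$ given by a condition ``for all $z$, a given circuit accepts
$(\alpha,z)$.''

\begin{theorem}\label{thm:top}
On programs with $G_\Pi\in\calH_2$, WV existence is $\Sig3$-hard and formula
evaluation is $\Sig4$-hard. The latter holds both if $L$ contains all literals and
if $L$ contains just those under $\eneg$.
\end{theorem}
\begin{proof}
\emph{Existence.} Take a QBF $\exists X\forall Y\exists Z\,\theta_0$ with
$\theta_0$ in CNF. Let $E=X\cup\{u\}$, and let $P$ consist of $E$, its shadows,
and $Y$. Let $\calS$ be the set of assignments $\alpha$ such that
\begin{enumerate}
\item[(S1)] $s_x=x$ for all $x\in X$, and $s_u=0$;
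\item[(S2)] if $u=1$, then $\theta_0[\alpha]$ is unsatisfiable.
\end{enumerate}
Realize $\calS$ by Lemma~\ref{lem:planar}. By (S1), a valid guess $g$ decides all
of $X$, and the $\alpha\in\calS$ that fit it take the values it prescribes on $X$.
A valid guess also contains $\neg u$. Otherwise no $\alpha\in\calS$ with $u=0$
would fit. Then $u$ would be true in all answer sets and hence be in $g$,
contradicting \eqref{eq:shadow} and $s_u=0$.

Conversely, let $g$ decide $X$ and contain $\neg u$. Some $\alpha\in\calS$ with
$u=0$ fits it. So $g$ is valid iff no $\alpha\in\calS$ with $u=1$ fits it, that is,
iff $\forall Y\exists Z\,\theta_0$ holds for its assignment of $X$. Thus a WV
exists iff the QBF is true.

\emph{Formula evaluation.} Take
$\exists X\forall X'\exists Y\forall Z\,\neg\theta_0$ with $\theta_0$ in CNF and
$X'=\{x'_1,\dots,x'_m\}$. Add to $E$ pairs of atoms $(e_i,f_i)$ for
$0\le i\le m$, and add them and their shadows to $P$. A pair is \emph{closed} in
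$\alpha$ if both atoms and both shadows are true. It is \emph{open} if at least one
atom is true and both atoms differ from their shadows. We read $x'_i$ as true iff
pair $i$ is closed. Define $\calS$ by (S1), (S2), and
\begin{enumerate}
\item[(S3)] every pair is closed or open;
\item[(S4)] if pair $0$ is closed, then all pairs are closed and $u=0$.
\end{enumerate}
As before, a valid guess decides $X$ and contains $\neg u$. By (S3) and
\eqref{eq:shadow}, for each pair it either contains both atoms or decides neither.
Let $g$ be any guess of this form. In the $\alpha\in\calS$ that fit $g$, the closed
pairs are exactly those contained in $g$. There are two cases.

If $g$ contains pair $0$, then by (S4) it is valid iff it contains all pairs. This
gives one valid guess $g_\xi$ for each assignment $\xi$ of $X$.

If $g$ does not contain pair $0$, it is determined by assignments $\xi$ of $X$ and
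$\xi'$ of $X'$; call it $g_{\xi,\xi'}$. Among the fitting $\alpha$ with $u=0$, each
open pair takes all the values $11$, $10$, and $01$, so its atoms are indeed
undecided. Hence $g_{\xi,\xi'}$ is valid iff no fitting $\alpha\in\calS$ has $u=1$,
that is, iff $\forall Y\exists Z\,\theta_0[\xi,\xi']$ holds.

In every CWV, the atoms of $Y$ are undecided and those of $V$ are true. By
\eqref{eq:shadow}, each $s_e$ is true, false, or undecided just as $e$ is, and
each $\bar p$ mirrors $p$. So for either choice of $L$, CWVs are ordered like
their guesses. The valid guesses properly contained in $g_\xi$ are the valid
$g_{\xi,\xi'}$, and only the guesses $g_\xi$ contain $e_0$. With $q=e_0$, the
answer is therefore positive iff the QBF is true.
\end{proof}

Without the planarization, these reductions preserve width. Unless ETH fails, QBFs
with $i$ quantifier blocks and primal pathwidth $k$ cannot be decided in time
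$\exp_i(o(k))\cdot\poly(n)$ \cite{FHP20}; the matrix is a CNF if the last block is
existential and a DNF otherwise. That paper also applies this to ELPs. We include
the short deduction for our formulation.

\begin{proposition}\label{prop:eth}
Unless ETH fails, WV existence cannot be decided in time
$\exp_3(o(k))\cdot\poly(n)$, and formula evaluation cannot be decided in time
$\exp_4(o(k))\cdot\poly(n)$, in either setting of Corollary~\ref{cor:cw}.
\end{proposition}
\begin{proof}
Let $\theta=u\wedge\theta_0$. In the second reduction, put $x'_i$ into $V$ and add
clauses for $x_i'\leftrightarrow e_i\wedge s_{e_i}$. Then $\Pi(\theta^w)$ enforces
(S2) on assignments that satisfy (S3). Impose (S1), (S3), and (S4) directly by
constraints. In a path decomposition for $\theta_0$, replace each variable by the
$O(1)$ atoms that belong to it. Add to all bags $w$ and the atoms belonging to $u$
and to pair $0$. The atoms of each rule now share a bag, and we add the rule to a
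new copy of that bag. So $G_\Pi$ has pathwidth $O(k)$. A path decomposition also
yields a signed $O(k)$-expression: use one label for each vertex of the current
bag and one for all forgotten vertices.
\end{proof}

We turn to algorithms with calls. The next proof compares two assignments through
a binary pointer, an idea used for QBF in \cite{LM17,FHP20}.

\begin{theorem}\label{thm:logwidth}
WV existence is $\Sig3$-hard on programs with $\tw(\EP)\le\log_2|\Pi|+2$.
Consequently, for $k=\tw(\EP)$ or $k=\ttw(G_\Pi)$, no algorithm with calls decides
it
\begin{enumerate}
\item[(a)] in time $2^{O(k)}\cdot\poly(n)$, unless $\Sig3=\Delta^P_3$;
\item[(b)] in time $\exp_2(o(k))\cdot\poly(n)$, unless all problems in $\Sig3$ can
be solved in time $2^{n^{o(1)}}$ with a $\Sig2$ oracle.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\exists X\forall Y\exists Z\,\theta_0$ and pad $X$ to
$\{x_0,\dots,x_{2^h-1}\}$. Let $E$ and $P$ be as in the first part of
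Theorem~\ref{thm:top}, and add to $P$ a copy $\hat X$ of $X$. Put into $V$ a bit
$v$ and $h$ bits that encode a number $j$. Let $\theta=\theta_1\wedge\theta_2$.
The formula $\theta_1$ has, for each $i$, two clauses stating that $j=i$ implies
$v=x_i$. The formula $\theta_2$ is over $\hat X,Y,u,s_u,j,v$ and auxiliary
variables in $V$. It can be satisfied by a choice of the auxiliary variables iff
\[
s_u=1,\quad\text{or}\quad u=1\text{ and }
\bigl(v\ne\hat x_j\text{ or }\exists Z\,\theta_0(\hat X,Y,Z)\bigr).
\]
Then $\theta[\alpha]$ is unsatisfiable iff $s_u=0$ and, in case $u=1$, we have
$\hat X=X$ and $\theta_0[\alpha]$ is unsatisfiable. Add to $\Pi(\theta^w)$ the
constraints $\leftarrow x,\neg s_x$ and $\leftarrow\neg x,s_x$ for $x\in X$. The
argument of Theorem~\ref{thm:top} shows that a WV exists iff the QBF is true.

Let $W$ consist of $v$, $w$, and the bits of $j$. For $a\in W$, add the constraint
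$\leftarrow a,\neg a,\eneg a$. It makes $a$ epistemic and changes the answer sets
of no reduct. Now $x_i$ shares rules only with $W$, $\bar x_i$, and $s_{x_i}$, and
the last two lead only to $\bar s_{x_i}$. So all neighbors of $x_i$ in $\EP$ are in
$W$. The only remaining vertex is $u$. Hence $W$ is a vertex cover of $\EP$, and
$\tw(\EP)\le h+2\le\log_2|\Pi|+2$. Substituting $k=O(\log n)$ into the two running
times gives (a) and (b).
\end{proof}

The procedure $\mathsf{DP}_{\mathsf{EPRIM}}$ of \cite{HMW20} stores at most
$3^{k+1}$ rows per node and so runs within the bound in (a). It therefore cannot
decide WV existence on all programs unless PH collapses. Its rows record what is
known about the atoms of a bag. These atoms also take truth values in the
individual answer sets, and the reduction communicates through those values.

Our last lower bound concerns the number of calls. Its proof adapts the hard/easy
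argument of Kadin \cite{Kad88}; see also Wagner \cite{Wag90}.

\begin{theorem}\label{thm:theta}
On programs with $G_\Pi\in\calH_1$, WV existence is $\Theta^P_3$-hard. Unless PH
collapses, there is no $\varepsilon>0$ for which a polynomial-time algorithm
decides it with at most $(1-\varepsilon)\log_2|\Pi|$ calls on all sufficiently
large such programs.
\end{theorem}
\begin{proof}
Let $Q$ be the $\Sig2$-complete set of true QBFs
$\exists Y\forall Z\,\neg\theta_0$ with $\theta_0$ in CNF. Given two such formulas
$\varphi_1,\varphi_2$, let $E=\{e\}$, and let $P$ consist of $e$, $s_e$, and their
existential variables. Put $\alpha$ into $\calS$ iff one of the following holds:
\begin{itemize}
\item $e=1$ and $s_e=1$;
\item $e=1$, $s_e=0$, and $\alpha$ witnesses $\varphi_1\in Q$;
\item $e=0$, $s_e=1$, and $\alpha$ witnesses $\varphi_2\in Q$.
\end{itemize}
The guess $\{e\}$ is fitted by the first and third kind, so it is valid iff
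$\varphi_2\notin Q$. The guess $\emptyset$ is fitted by the second and third kind,
so it is valid iff both formulas are in $Q$. The guess $\{\neg e\}$ is fitted only
by the second kind and is never valid.

Apply Lemma~\ref{lem:planar} and take disjoint unions. For even $t$ and formulas
$\varphi_1,\dots,\varphi_t$ of length $l\ge2$, we obtain a program with graph in
$\calH_1$ and size between $t/2$ and $tl^d$, for a constant $d$. It has a WV iff
\begin{equation}\label{eq:and}
\bigwedge_{i=1}^{t/2}\bigl(\varphi_{2i-1}\in Q\ \vee\ \varphi_{2i}\notin Q\bigr).
\end{equation}

\emph{A potential.} Consider a polynomial-time algorithm with at most $c$ calls on
input $x$. For $\pi\in\{0,1\}^c$, simulate it with answers $\pi$, stopping with
output $0$ if it exceeds its bound on time or calls. Let $o(\pi)\in\{0,1\}$ be the
output. Call $\pi$ \emph{sound} if its positive answers are correct and its unused
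bits are $0$. Read $\pi$ as a binary number, and let $\pot(x)$ be the maximum of
$2\pi+o(\pi)$ over all sound $\pi$. The string of correct answers is the largest
sound string, since any other sound string has a $0$ at the first difference.
Therefore $0\le\pot(x)<2^{c+1}$, the algorithm accepts iff $\pot(x)$ is odd, and
``$\pot(x)\ge j$'' is a $\Sig2$ statement.

\emph{Hardness.} The potential is odd iff, for every even $j<2^{c+1}$, we have
$\pot(x)\ge j+1$ or not $\pot(x)\ge j$. For $c=O(\log|x|)$ this is an instance of
\eqref{eq:and} of polynomial size.

\emph{Number of calls.} Suppose that an algorithm as in the statement exists. Let
$t=2l^{d'}$ for an integer $d'>d/\varepsilon$. For large $l$, the algorithm decides
\eqref{eq:and} with at most $c=\lfloor(1-\varepsilon)\log_2(tl^d)\rfloor$ calls, and
$2^{c+1}\le t$. From now on all formulas have length $l$. We may assume that $Q$
has members of this length.

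For $\psi_1,\dots,\psi_j\notin Q$, let $m_j$ be the maximum of
$\pot(\psi_1,\dots,\psi_j,\varphi_{j+1},\dots,\varphi_t)$ over all
$\varphi_{j+1},\dots,\varphi_t\in Q$. These tuples satisfy \eqref{eq:and} iff $j$ is
even, so $m_j$ is odd iff $j$ is even. For $j<t$, call $\varphi$ \emph{refuted} if
\[
\pot(\psi_1,\dots,\psi_j,\varphi,\varphi_{j+2},\dots,\varphi_t)>m_j
\quad\text{for some }\varphi_{j+2},\dots,\varphi_t\in Q.
\]
A refuted formula is not in $Q$. Given $\psi_1,\dots,\psi_j$ and $m_j$, being
refuted is a $\Sig2$ property.

Start with $j=0$. If some formula outside $Q$ is not refuted, take it as
$\psi_{j+1}$. Then $m_{j+1}\le m_j$, and the parities differ, so $m_{j+1}<m_j$.
Since $m_0<t$, this process stops at some $j<t$. At that point, the refuted
formulas are exactly those outside $Q$. With $\psi_1,\dots,\psi_j,m_j$ as advice
for length $l$, we get $\Pi^P_2\subseteq\Sig2/\poly$. By Yap's theorem
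\cite{Yap83}, this inclusion collapses PH.
\end{proof}

\section{A Classification of Minor-Closed Classes}

It remains to describe the classes that exclude a member of $\calH_1$.

\begin{lemma}\label{lem:oneblock}
Let $\calG$ be a minor-closed class of marked graphs with
$\calH_1\not\subseteq\calG$. Then every $G\in\calG$ has a block decomposition of
bounded width with at most one nonempty block, and one can be found in polynomial
time.
\end{lemma}
\begin{proof}
Take $H\in\calH_1\setminus\calG$, with $m$ components. Choose one vertex in each
component, the marked one if there is one, and identify these vertices to a single
marked vertex $r$. The resulting planar graph $H_0$ has each component of $H$ as a
minor. Let $H^*$ be the unmarked planar graph formed by two copies of $H_0$ and an
edge between the copies of $r$. By Theorem~\ref{thm:known}(a), there is a $c$ such
that every graph of treewidth more than $c$ has $H^*$ as a minor.

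Call a subgraph of $G$ \emph{heavy} if it is connected, has a marked vertex, and
has treewidth more than $c$. A heavy subgraph has $H_0$ as a minor. To see this,
extend the branch sets of $H^*$ until they cover the subgraph. One of the two
copies then contains a marked vertex. Merge all its branch sets into the branch
set of $r$ in the other copy. It follows that $G$ has no $m$ disjoint heavy
subgraphs.

Since $H\in\calH_2$, Theorem~\ref{thm:known}(b) gives a block decomposition of $G$
whose width $k$ depends only on $H$. A heavy subgraph that meets $\beta(t)$ also
meets $\chi(t)$, because it is connected and has a vertex outside the block. So
the nodes whose bags meet a given heavy subgraph form a nonempty subtree, and
disjoint subtrees belong to disjoint subgraphs.

Repeatedly choose one of these subtrees whose top node is deepest, and discard all
subtrees through that node. The chosen subtrees are disjoint, so there are fewer
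than $m$ of them, and their top nodes meet all the subtrees. The union $W$ of the
bags at these nodes thus meets every heavy subgraph, and $|W|\le(m-1)(k+1)$. Each
component of $G-W$ has no marked vertex or has treewidth at most $c$.

A set $W$ with this property can be found by trying all sets of that size. Join
tree decompositions of the components with marked vertices into one tree, and add
$W$ to all bags. Attach one leaf with bag $W$ whose block is the union of the other
components. The width is at most $c+|W|$.
\end{proof}

\begin{theorem}[Classification]\label{thm:main}
Let $\calG$ be a minor-closed class of marked graphs. Consider WV existence for
the programs $\Pi$ with $G_\Pi\in\calG$, and let $n=|\Pi|$.
\begin{enumerate}
\item If $\calH_0\not\subseteq\calG$, it is solvable in linear time without calls.
\item If $\calH_0\subseteq\calG$ and $\calH_1\not\subseteq\calG$, it is
$\Sig2$-hard and solvable in polynomial time with $O(1)$ calls.
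\item If $\calH_1\subseteq\calG$ and $\calH_2\not\subseteq\calG$, it is
$\Theta^P_3$-complete and solvable in polynomial time with $\log_2n+O(1)$ calls.
Unless PH collapses, $(1-\varepsilon)\log_2n$ calls do not suffice for any
$\varepsilon>0$.
\item If $\calH_2\subseteq\calG$, it is $\Sig3$-complete. Unless PH collapses, no
polynomial-time algorithm with calls solves it.
\end{enumerate}
The same holds for formula evaluation, with $\Sig4$ in Case~4, provided that in
Case~2 the set $L$ contains only literals over epistemic atoms.
\end{theorem}
\begin{proof}
In Case~1, the treewidth is bounded by Theorem~\ref{thm:known}(a), and
Corollary~\ref{cor:cw} applies.

In Case~2, combine Lemma~\ref{lem:oneblock} with Theorem~\ref{thm:calls}. We have
$b\le2$, since $q$ is the only relevant literal that can lie over an atom of the
block. For hardness, take $\exists Y\forall Z\,\neg\theta_0$ and apply
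Lemma~\ref{lem:planar} to $\theta_0$ with $P=Y$ and $E=\emptyset$. The graph of the
program is in $\calH_0$, and the program has a WV iff the QBF is true.

In Case~3, the torso treewidth is bounded by Theorem~\ref{thm:known}(b), and we use
Corollary~\ref{cor:calls} and Theorem~\ref{thm:theta}. The lower bounds in Cases~2
and~3 carry over to formula evaluation by adding a fresh fact $q\leftarrow$, which
keeps the graph in $\calH_0$ and $\calH_1$, respectively.

In Case~4, hardness is Theorem~\ref{thm:top}. Whether a given set is a CWV can be
checked in polynomial time with calls, which gives membership in $\Sig3$ and
$\Sig4$.
\end{proof}

\section{Conclusions}

On minor-closed classes, bounded treewidth is exactly the condition under which
ELPs can be solved in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. Bounded
torso treewidth is exactly the condition under which they reduce in polynomial
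time to ASP, unless PH collapses. Torso treewidth has been used in a similar way
for Steiner trees, where the marked vertices are the terminals \cite{JS24}. Our
use of it differs from the existential and universal treewidth of QBFs
\cite{HS13}, which delete the other variables and do not keep the connections
through them.

Three points remain open. In Case~2, formula evaluation with an arbitrary set $L$
is $\Sig2$-hard and needs at most $\log_2n+O(1)$ calls, but we have not determined
on which classes constantly many suffice. The clique-width bound assumes that an
expression is supplied. Finally, the classification does not cover restrictions
that are not closed under minors, and Corollary~\ref{cor:cw} shows that further
tractable cases exist among them.

\end{document}
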